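\documentclass{amsart}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\P}{{\mathbb{P}}}
\newcommand{\Z}{{\mathbb{Z}}}
\newcommand{\Ec}{{\mathcal{E}}}
\newcommand{\Fc}{{\mathcal{F}}}
\newcommand{\Kc}{{\mathcal{K}}}
\newcommand{\Lc}{{\mathcal{L}}}
\newcommand{\Nc}{{\mathcal{N}}}
\newcommand{\Oc}{{\mathcal{O}}}
\newcommand{\Pc}{{\mathcal{P}}}
\newcommand{\Qc}{{\mathcal{Q}}}
\newcommand{\Rb}{{\mathbf{R}}}
\newcommand{\Wb}{{\mathbf{W}}}
\newcommand{\ed}{\widehat{E}}
\newcommand{\ep}{\epsilon}
\newcommand{\bw}{{\textstyle\bigwedge}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}

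\numberwithin{equation}{section}

\begin{document}

\title{Tate Resolutions and Mixed Weyman Complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cox and Materov computed the Weyman complex of a system of linear forms
from the Tate resolution of a coherent sheaf. We do this for any number
of forms of arbitrary degrees or multidegrees, over any field, by giving
all differentials in closed form as sums over trees. We prove that no
universal formula is shorter, and that on projective space the result
cannot be extended as it stands to any bundle that is not a sum of line
bundles. We then give versions for vector bundles and for Fourier-Mukai
transforms.
\end{abstract}


\maketitle

\section*{Introduction}

This paper concerns the problem of writing down the maps in a Weyman
complex. Section~1 solves the problem for systems of forms of arbitrary
degrees, taking as input the maps in a single Tate resolution. Section~2
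shows that the resulting formula is as short as possible and examines
how far it extends to vector bundles and Fourier-Mukai transforms.

First we review the two complexes.

\subsection*{Tate Resolutions}
Let $K$ be any field and $W$ a vector space with basis $x_1,\dots,x_n$
and dual basis $e_1,\dots,e_n$. Put $S=\Sym(W)$, $E=\bw W^*$ and
$\ed=\bw W$. Eisenbud, Fl\o ystad and Schreyer \cite[\S4]{EFS} attach to
a coherent sheaf $\Fc$ on $\P(W)$ a minimal exact complex
$T^\bullet(\Fc)$ of free $E$-modules, with terms
\[
T^p(\Fc)=\bigoplus_i \ed(i-p)\otimes H^i(\P(W),\Fc(p-i)).
\]
Its differential amounts to a family of linear maps
\[
t_I:H^i(\Fc(j))\longrightarrow H^{i+1-|I|}(\Fc(j+|I|)),\qquad
\emptyset\ne I\subseteq\{1,\dots,n\},
\]
where $t_i$ is multiplication by $x_i$. The theory was extended to
products of projective spaces in \cite{EES} and to toric varieties in
\cite{BE}. For line bundles under Veronese and Segre embeddings, the maps
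are computed in \cite{Cox,CM1}.

\subsection*{Weyman Complexes}
Let $\Ec$ be a vector bundle on a projective variety $X$, generated by a
finite-dimensional space $U$ of sections. The incidence variety
\[
Z=\{(f,x)\in U\times X\mid f(x)=0\}
\]
has projections $p_1:Z\to U$ and $p_2:Z\to X$. For a coherent sheaf
$\Fc$ on $X$, the \emph{Weyman complex} is the minimal graded free
complex over $A=\Sym(U^*)$ that represents $\Rb p_{1*}(p_2^*\Fc)$. Its
terms are
\begin{equation}\label{terms}
F^p=\bigoplus_k H^{p+k}(X,\bw^k\Ec^*\otimes\Fc)\otimes A(-k),
\end{equation}
as one sees by restricting the Koszul resolution of $p_2^*\Fc$ to
$0\in U$; see \cite[(5.1.2)]{We}. We call the complex \emph{mixed} when
$\Ec$ is a direct sum of line bundles. This is the case that computes
mixed resultants \cite[Chap.~3]{GKZ}.

Building on \cite{ES}, Cox and Materov \cite[Thm.~1.4]{CM} proved that
$F^\bullet=\Wb_\ell(T^\bullet(\Fc))$ for an explicit additive functor
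$\Wb_\ell$ when
\[
X=\P(W),\quad \Ec=\Oc(1)^{\ell},\quad U=W^\ell,\quad \ell<n,\quad
\mathrm{char}\,K=0.
\]
Fl\o ystad \cite{Fl} developed their construction for complexes of
sheaves and larger $\ell$. In both papers all equations are sections of
the line bundle that defines the Tate resolution. For equations of
different degrees, explicit maps are known for line bundles on
projective space \cite{DD} and for particular multihomogeneous systems;
see \cite{WZ,DE,EM,BFMT}. On toric varieties, Groh and Zach \cite{GZ}
give an algorithm based on truncated \v Cech complexes, and they express
doubt that the use of Bezoutians generalizes in an obvious way.

\subsection*{Our Results}
We prove the following.
\begin{itemize}
\item For any field, any coherent sheaf, and any number of forms of any
degrees or multidegrees, the differential of the Weyman complex is an
explicit sum of products of the $t_I$, indexed by trees
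(Theorem~\ref{main}). The functor $\Wb_\ell$ and the Bezoutian are its
simplest cases.
\item No universal formula has fewer terms (Theorem~\ref{short}).
\item On $\P(W)$, the terms of $T^\bullet(\Fc)$ determine those of
$F^\bullet$ exactly in the mixed case, and an additive functor exists
exactly when $\Ec\simeq\Oc(1)^\ell$ (Theorem~\ref{limits}).
\item In characteristic $0$, an average of our formula computes the
Weyman complex of every vector bundle from an equivariant Tate
resolution (Theorem~\ref{bundles}). If minimality is not required, the
ordinary Tate resolution handles all Fourier-Mukai kernels on
$U\times\P(W)$, in any characteristic (Theorem~\ref{FM}).
\end{itemize}

Koszul duality leads one to expect that some universal expression in the
$t_I$ exists. Indeed, the $t_I$ define an $L_\infty$-module over the
abelian Lie algebra $W$, and in characteristic $0$ Baranovsky \cite{Ba}
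turns such modules into $A_\infty$-modules over $S$ by choosing a
contraction of the chains on permutohedra. The point of
Theorem~\ref{main} is the closed form, which has integer coefficients
and involves no contraction. Its sum over connecting partitions
resembles the formula of \cite{LS} for cumulants of products. The
description of Tate resolutions by \v Cech complexes is taken from
\cite{BE}.

\section{Mixed Weyman Complexes}

\subsection{Notation}
Fix a projective scheme $X$ over $K$ with line bundles $L_1,\dots,L_r$,
and write $\Fc(g)=\Fc\otimes L_1^{b_1}\otimes\cdots\otimes L_r^{b_r}$
for $g=(b_1,\dots,b_r)\in\Z^r$. Assign to each variable $x_i$ a
\emph{weight} $g_i\in\Z^r$ and a section of $\Oc_X(g_i)$, also written
$x_i$. The basic examples are $\P(W)$ and, more generally, a smooth
projective toric variety with its Cox coordinates. In this section $\Fc$
is a coherent sheaf or a bounded complex of coherent sheaves.

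Our vector spaces are graded by weight and by a cohomological
\emph{degree}. Tensor products and commutators $[\ ,\ ]$ follow the sign
rule for the degree, and $\Hom$ and $\End$ are spanned by homogeneous
maps. The ring $S$ lies in degree $0$, and $e_i$ has degree $1$ and
weight $-g_i$. The copy of $x_i$ in $\ed$ is written $w_i$ and has degree
$-1$. The algebra $E$ acts on $\ed$ by left contraction. Products such as
$e_I$ and $w_I$ are taken in increasing order.

\subsection{Tate Data}
We record complexes of free $E$-modules as follows.

\begin{definition}
A \emph{\bfseries Tate datum} on a graded vector space $H$ is an element
\[
t=\sum_{I\subseteq\{1,\dots,n\}}e_I\,t_I\in E\otimes\End(H)
\]
of degree $1$ and weight $0$ with $t^2=0$. It is \emph{minimal} if
$t_\emptyset=0$. A \emph{morphism} $(H,t)\to(H',t')$ is an element
$\phi=\sum e_I\phi_I\in E\otimes\Hom(H,H')$ of degree and weight $0$ with
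$\phi t=t'\phi$. Morphisms are \emph{homotopic} if they differ by some
$t'\sigma+\sigma t$.
\end{definition}

Thus $t_I$ has degree $1-|I|$, the map $t_\emptyset$ is a differential
on $H$, and $\phi_\emptyset$ is a chain map. Let $t$ act on
$\ed\otimes H$, and multiply by $(-1)^q$ on elements of degree $q$. The
result is the $E$-linear differential
\begin{equation}\label{dictionary}
w_Q\otimes z\longmapsto\sum_{I\subseteq Q}\mathrm{sgn}(Q\setminus I,I)\,
w_{Q\setminus I}\otimes(-1)^{i+\binom{|I|+1}{2}}t_I(z),\qquad z\in H^i.
\end{equation}
This translates between Tate data and the conventions of \cite{EFS,CM}.

Let $(M,\check d)$ be the total \v Cech complex of $\bigoplus_g\Fc(g)$
for a finite affine cover of $X$. It is a bounded complex of graded
$S$-modules, so it carries the Tate datum
\[
\check t=\check d+\sum_i e_ix_i.
\]
The \emph{\bfseries Tate resolution} of $\Fc$ is a minimal Tate datum
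homotopy equivalent to $\check t$. For smooth toric varieties this is
the Tate resolution of \cite[\S3]{BE}.

We will use the perturbation lemma \cite{Cr} in the following form. Let
$(N,b)$ be a complex and $H$ a complex with zero differential. Let
$\iota:H\to N$ and $\rho:N\to H$ be chain maps and $h$ a map of degree
$-1$ with
\begin{equation}\label{contraction}
\rho\iota=1,\qquad \iota\rho-1=bh+hb,\qquad h^2=0,\quad h\iota=0,\quad
\rho h=0.
\end{equation}
If $b+\delta$ is a differential and $h\delta$ is locally nilpotent, then
$(N,b+\delta)$ is homotopy equivalent to $H$ with the differential
$\sum_{s\ge0}\rho\delta(h\delta)^s\iota$. The equivalences and the
homotopy are similar series in $\iota,\rho,h,\delta$.

\begin{lemma}\label{tate}
The Tate resolution $(H,t)$ exists and is unique up to isomorphism. We
have $H=\bigoplus_{i,g}H^i(X,\Fc(g))$, and $t_i$ is multiplication by
$x_i$. For a sheaf on $\P(W)$, the complex \eqref{dictionary} is
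$T^\bullet(\Fc)$.
\end{lemma}

\begin{proof}
Since $K$ is a field, there are maps \eqref{contraction} between $M$ and
its cohomology $H$. Tensor them with $E$ and perturb by
$\delta=\sum e_ix_i$. This gives a minimal datum with
$t_i=\rho x_i\iota$. A morphism $\phi$ of minimal data with
$\phi_\emptyset$ a quasi-isomorphism is invertible, because
$\phi_\emptyset$ is invertible and the $e_i$ generate a nilpotent ideal.
Uniqueness follows, as does independence of the cover, by refinement.

On $\P(W)$ take the standard cover. Each term of $M$ is a sum of modules
on which some $x_i$ is invertible, so its Koszul complex is exact. Hence
$\ed\otimes M$ and $\ed\otimes H$ are exact. Place
$\ed\otimes H^i(\Fc(j))$ in position $p=i+j$. We get a minimal exact
complex of free $E$-modules which for $p\gg0$ is the linear complex of
the $S$-module $\bigoplus_pH^0(\Fc(p))$. These properties define
$T^\bullet(\Fc)$ in \cite[\S4]{EFS}.
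\end{proof}

\subsection{The Complex $\Wb_f$}
Let $A$ be a commutative $K$-algebra, placed in degree and weight $0$,
and let
\[
f_j=\sum_\alpha a_{j\alpha}x^\alpha\in A\otimes S,\qquad j=1,\dots,\ell,
\]
be homogeneous of weights $d_j$. Let $\Lambda$ be the exterior algebra
over $A$ on generators $\ep_j$ of degree $1$ and weight $-d_j$.

Choose a nonempty set $J\subseteq\{1,\dots,\ell\}$ and a monomial
$x^{\alpha_j}$ of $f_j$ for each $j\in J$. Write
$x^{\alpha_j}=x_{i_1}\cdots x_{i_m}$ with $i_1\le\dots\le i_m$. The pairs
$\lambda=(j,k)$, $1\le k\le m$, are called \emph{letters}. We say that
$\lambda$ \emph{carries} $x_{i_k}$, and we put $\ep_\lambda=\ep_j$. A
partition of all the letters into nonempty \emph{blocks} defines a
bipartite multigraph. Its vertices are the elements of $J$ and the
blocks, and the letter $(j,k)$ is an edge from $j$ to the block
containing it.

\begin{definition}
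A \emph{\bfseries tree} $\gamma$ is a choice of $J$, monomials and
partition for which this graph is connected and has no cycles or
multiple edges. We put $a_\gamma=\prod_{j\in J}a_{j\alpha_j}$.
\end{definition}

The blocks of a tree are ordered as follows. List all possible letters
lexicographically, and set $c_\lambda=2^k$ if $\lambda$ is the $k$-th. A
\emph{height function} on $\gamma$ is a real function $\eta$ on the
vertices such that
\[
\eta(B)-\eta(j)=c_\lambda\quad\text{whenever $\lambda$ joins $j$ to $B$.}
\]
It exists and is unique up to a constant. Distinct blocks have distinct
heights, since a nonempty signed sum of distinct powers of $2$ is
nonzero. We list the blocks $B_1,\dots,B_m$ by increasing height.
Equivalently, $B$ precedes $B'$ when the path from $B$ to $B'$ crosses
its largest letter in the direction from $J$ to a block. So only the
relative order of the letters matters.

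Now let $(H,t)$ be any Tate datum. Extend $t_I$ to an alternating
function $t_{i_0\dots i_s}$ of its indices, zero when an index repeats.
If $\lambda_0,\dots,\lambda_s$ carry $x_{i_0},\dots,x_{i_s}$, write
$t(\lambda_0,\dots,\lambda_s)=t_{i_0\dots i_s}$. Choose a root
$j_0\in J$. For a block $B=\{\lambda_0,\dots,\lambda_s\}$, where
$\lambda_0$ is the edge leading toward the root, set
\[
u_B=\ep_{\lambda_1}\cdots\ep_{\lambda_s}\,t(\lambda_0,\dots,\lambda_s),
\qquad \tau_B=\ep_{\lambda_0}u_B.
\]
These lie in $\Lambda\otimes\End(H)$ and have degrees $0$ and $1$. Note
that $\tau_B$ does not depend on how the letters of $B$ are numbered.
Define
\begin{equation}\label{mu}
\mu_\gamma=a_\gamma\,\ep_{j_0}\,u_{B_1}\cdots u_{B_m},\qquad
\mu=t_\emptyset+\sum_\gamma\mu_\gamma=\sum_J\ep_J\,\mu_J.
\end{equation}
Then $\mu$ has degree $1$ and weight $0$.

\begin{lemma}\label{root}
The element $\mu_\gamma$ does not depend on the root. For each block $B$,
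\begin{equation}\label{atB}
\mu_\gamma=a_\gamma\,u_{B_1}\cdots\tau_B\cdots u_{B_m},
\end{equation}
where $\tau_B$ replaces $u_B$, and in every other block $\lambda_0$ is
the edge leading toward $B$.
\end{lemma}

\begin{proof}
Every $\ep_j$ commutes with the even elements $u_{B_i}$. If the root is
adjacent to $B$, moving $\ep_{j_0}$ next to $u_B$ gives \eqref{atB}. So
roots adjacent to a common block give the same result, and $\gamma$ is
connected.
\end{proof}

For example, if $f_1=x_1x_2$, $f_2=x_3$ and $f_3=x_4$, then
\begin{gather*}
\mu_1=t_1t_2,\qquad \mu_{12}=t_{13}t_2+t_1t_{23},\\
\mu_{123}=t_{134}t_2+t_1t_{234}-t_{13}t_{24}+t_{14}t_{23}.
\end{gather*}

Give the basis vector $v_j$ of $K^\ell$ degree $-1$ and weight $d_j$,
and let $\ep_j$ act on $\bw K^\ell$ by left contraction against $v_j$.
Write $d_J=\sum_{j\in J}d_j$.

\begin{definition}
We denote by $\Wb_f(H,t)$ the weight $0$ part of
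$A\otimes\bw K^\ell\otimes H$, with the operator $\mu$. When $(H,t)$ is
the Tate resolution of $\Fc$, we write $\Wb_f^\bullet(\Fc)$. Thus
\[
\Wb_f^p(\Fc)=\bigoplus_{J\subseteq\{1,\dots,\ell\}}
A\,v_J\otimes H^{p+|J|}(X,\Fc(-d_J)).
\]
\end{definition}

\subsection{Main Theorem}
Let $\pi_1,\pi_2$ be the projections of $\Spec(A)\times X$, and let
$\Kc(f)$ be the Koszul complex $\bigoplus_JA\,v_J\otimes\Oc_X(-d_J)$,
with differential $\sum\ep_jf_j$.

\begin{theorem}\label{main}
Let $K$, $X$, $\Fc$, $\ell$ and $d_1,\dots,d_\ell$ be arbitrary.
\begin{enumerate}
\item $\Wb_f^\bullet(\Fc)$ is a complex, and it represents
$\Rb\pi_{1*}(\Kc(f)\otimes\pi_2^*\Fc)$.
\item Let $U\subseteq\bigoplus_jS_{d_j}$ be a finite-dimensional subspace
generating $\Ec=\bigoplus_j\Oc_X(d_j)$. If $A=\Sym(U^*)$ and $f$ is the
generic element of $U$, then $\Wb_f^\bullet(\Fc)$ is the Weyman complex,
that is, the minimal graded free complex representing
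$\Rb p_{1*}(p_2^*\Fc)$.
\end{enumerate}
\end{theorem}

The proof rests on two propositions about arbitrary Tate data.

\subsection{A Chain Rule}
The first says that \eqref{mu} turns a Tate datum for $x_1,\dots,x_n$
into one for $f_1,\dots,f_\ell$.

\begin{proposition}\label{chain}
For every Tate datum, $\mu^2=0$.
\end{proposition}

\begin{proof}
Write $d=t_\emptyset$. Since $d^2=0$ and $\mu_\gamma$ is divisible by
$\ep_J$, we have
\begin{equation}\label{square}
\mu^2=\sum_\gamma[d,\mu_\gamma]+
\sum_{\{\gamma',\gamma''\}}[\mu_{\gamma'},\mu_{\gamma''}],
\end{equation}
where the second sum is over unordered pairs of trees with disjoint sets
$J',J''$.

A \emph{splitting} $s$ consists of a tree $\gamma$, a block $B$ of
$\gamma$, and an unordered partition $B=B'\sqcup B''$ into nonempty
sets. In the notation of \eqref{atB}, put
\[
R_s=a_\gamma\,u_{B_1}\cdots[\tau_{B'},\tau_{B''}]\cdots u_{B_m}.
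\]
We show that the two sums in \eqref{square} are $-\sum_sR_s$ and
$\sum_sR_s$.

\medskip\noindent{\bf The first sum.}
Let $B$ be a block of a tree. The $\ep_\lambda$ with $\lambda\in B$ are
distinct. Consider the algebra map $E\to\Lambda$ that sends $e_i$ to the
sum of the $\ep_\lambda$ over those $\lambda\in B$ that carry $x_i$. It
sends $t$ to $d+\sum_{\emptyset\ne B'\subseteq B}\tau_{B'}$, so this
element has square zero. The part of the square that involves all the
$\ep_\lambda$, $\lambda\in B$, gives
\[
[d,\tau_B]=-\sum_{\{B',B''\}}[\tau_{B'},\tau_{B''}].
\]
Now $\mu_\gamma$ is a product of $a_\gamma$, some $\ep_j$, and one
operator $t(\lambda_0,\dots,\lambda_s)$ for each block. Since
$[d,\ep_j]=0$, the Leibniz rule expands $[d,\mu_\gamma]$ into one term
for each block. Moving an $\ep_j$ within the product by the sign rule
does not change any of these terms. So the term for $B$ can be computed
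from \eqref{atB}, and equals
$a_\gamma u_{B_1}\cdots[d,\tau_B]\cdots u_{B_m}$. Hence the first sum is
$-\sum_sR_s$.

\medskip\noindent{\bf The second sum.}
Splitting a block cuts a tree into two trees with disjoint index sets.
Conversely, given such trees $\gamma',\gamma''$ and blocks $B'$ of
$\gamma'$ and $B''$ of $\gamma''$, merging $B'$ with $B''$ gives a tree
with a splitting $s(B',B'')$. These operations are mutually inverse. It
therefore suffices to prove
\begin{equation}\label{slide}
[\mu_{\gamma'},\mu_{\gamma''}]=\sum_{B',B''}R_{s(B',B'')}.
\end{equation}

We slide one tree past the other. Choose height functions $\eta',\eta''$
and roots $j',j''$. For real $z$, give the blocks of $\gamma'$ the
heights $\eta'+z$ and those of $\gamma''$ the heights $\eta''$. When all
these heights are distinct, set
\[
P(z)=a_{\gamma'}a_{\gamma''}\,\ep_{j'}\ep_{j''}\prod u_B,
\]
the product being over the blocks of both trees, by increasing height.
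The proof of Lemma~\ref{root} shows that $P(z)$ is independent of both
roots. We have
\[
P(z)=\mu_{\gamma'}\mu_{\gamma''}\quad(z\ll0),\qquad
P(z)=-\mu_{\gamma''}\mu_{\gamma'}\quad(z\gg0).
\]
The function $P$ changes only at the values $z_0=\eta''(B'')-\eta'(B')$.
At such a value, $\eta'+z_0$ and $\eta''$ glue to a height function on
the merged tree $\gamma$. The blocks of $\gamma$ have distinct heights,
so no other pair of blocks meets at $z_0$. Thus, as $z$ increases through
$z_0$, the adjacent factors $u_{B'}u_{B''}$ become $u_{B''}u_{B'}$, while
all other factors stay in the order prescribed by $\gamma$.

To compute this jump, take $j'$ adjacent to $B'$ and $j''$ adjacent to
$B''$. Then the other factors are those of $R_{s(B',B'')}$, and
\[
\ep_{j'}\ep_{j''}(u_{B'}u_{B''}-u_{B''}u_{B'})
=\tau_{B'}\tau_{B''}+\tau_{B''}\tau_{B'}=[\tau_{B'},\tau_{B''}].
\]
Hence $P(z_0-)-P(z_0+)=R_{s(B',B'')}$. Adding all the jumps gives
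\eqref{slide}.
\end{proof}

\subsection{Homomorphisms}
The second proposition follows from the first by adjoining a variable.

\begin{proposition}\label{hom}
Let $\phi:(H,t)\to(H',t')$ be a morphism of Tate data. There is an
element $\psi\in\Lambda\otimes\Hom(H,H')$ of degree and weight $0$ with
$\psi\mu=\mu'\psi$ and $\psi_\emptyset=\phi_\emptyset$. If
$\phi_\emptyset$ is a quasi-isomorphism, then so is
$\psi:\Wb_f(H,t)\to\Wb_f(H',t')$.
\end{proposition}

\begin{proof}
Adjoin a variable $x_0$ of weight $0$ and a form $f_0=x_0$. On
$H\oplus H'$ put $t^+=(t\oplus t')+e_0\phi$. Then
$(t^+)^2=e_0(\phi t-t'\phi)=0$, so $t^+$ is a Tate datum. In a tree with
$0\in J$, exactly one block contributes a component of $\phi$. Hence
\eqref{mu} takes the form
\[
\mu^+=(\mu\oplus\mu')+\ep_0\psi,\qquad \psi\in\Lambda\otimes\Hom(H,H').
\]
The tree with $J=\{0\}$ gives $\psi_\emptyset=\phi_\emptyset$, and
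$(\mu^+)^2=0$ gives $\psi\mu=\mu'\psi$.

The map $\psi$ preserves the finite filtration by $\bw^{\le k}K^\ell$. On
the graded pieces the differentials are $\pm t_\emptyset$ and
$\pm t'_\emptyset$, and $\psi$ induces $1\otimes\phi_\emptyset$. The last
assertion follows.
\end{proof}

\subsection{Proof of the Main Theorem}
It remains to evaluate \eqref{mu} on the \v Cech complex.

\begin{proof}[Proof of Theorem~\ref{main}]
By Proposition~\ref{chain}, $\Wb_f^\bullet(\Fc)$ is a complex. By
Proposition~\ref{hom}, it is quasi-isomorphic to $\Wb_f(M,\check t)$.
Since $\check t_I=0$ for $|I|\ge2$, a tree contributes to the latter only
if all its blocks are singletons. Such a tree has $|J|=1$, because it is
connected. Thus the differential of $\Wb_f(M,\check t)$ is
\[
\check d+\sum_j\ep_jf_j.
\]
This is the total \v Cech complex of $\Kc(f)\otimes\pi_2^*\Fc$, which
proves (1).

In (2), the map $U\otimes\Oc_X\to\Ec$ is surjective. Locally on $X$, the
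$f_j$ are therefore part of a system of linear coordinates on the fibers
of $U\times X\to X$. Hence $\Kc(f)\otimes\pi_2^*\Fc$ resolves $p_2^*\Fc$.
The entries of $\mu_J$ and $\psi_J$ are forms of degree $|J|$ in $A$, so
all maps are homogeneous once we identify $A\,v_J$ with $A(-|J|)$.
Finally, $\mu_\emptyset=t_\emptyset=0$, so the complex is minimal.
\end{proof}

\begin{remark}
The proof uses only that $M$ is a complex of graded $S$-modules whose
part of weight $-d_J$ is the \v Cech complex of $\Fc(-d_J)$. It therefore
also applies to a singular projective toric variety, with weights in the
class group, $M$ the \v Cech complex of a graded module over the Cox
ring, and the $d_j$ Cartier.
\end{remark}

\section{Properties of Mixed Weyman Complexes}

\subsection{Linear Forms and Bezoutians}
We first recover the theorem of Cox and Materov, with no condition on
$\ell$ or $K$. For this case compare also \cite{Fl}.

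\begin{corollary}\label{linear}
If $X=\P(W)$ and $f_j=\sum_ia_{ji}x_i$, then $\Wb_f^\bullet(\Fc)$ is
isomorphic to the image of $T^\bullet(\Fc)$ under an additive functor.
For generic $f_j$, this is the functor $\Wb_\ell$ of \cite{CM}.
\end{corollary}

\begin{proof}
Each $j\in J$ is a leaf, so every tree has one block, and
\[
\mu_J=\sum_{|I|=|J|}\det(a_{ji})_{j\in J,\,i\in I}\;t_I.
\]
That is, $\mu$ is the image of $t$ under the algebra map $E\to\Lambda$,
$e_i\mapsto\sum_ja_{ji}\ep_j$. A homomorphism $\ed(a)\to\ed(b)$ is right
contraction by an element of $\bw^{a-b}W^*$. Right contraction by its
image in $\Lambda$ is a map $\bw^aK^\ell\otimes A\to\bw^bK^\ell\otimes A$.
This defines an additive functor, which for generic $f_j$ is $\Wb_\ell$.
Applying \eqref{dictionary} to both $t$ and $\mu$ shows that it sends the
$p$-th differential of $T^\bullet(\Fc)$ to $(-1)^p\mu$.
\end{proof}

Next let $y_1,\dots,y_n$ be new variables. For $i_1\le\dots\le i_s$,
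define divided differences by
\[
\nabla_i(x_{i_1}\cdots x_{i_s})=\sum_{k:\,i_k=i}
x_{i_1}\cdots x_{i_{k-1}}\,y_{i_{k+1}}\cdots y_{i_s},
\]
so that $f_j(x)-f_j(y)=\sum_i(x_i-y_i)\nabla_if_j$. For an operator
$\theta$ on $H$, put $x^\alpha y^\beta*\theta=x^\alpha\theta x^\beta$.

\begin{corollary}
Let $m\ge1$, and suppose that $H^i(X,\Fc(g))=0$ for all $g$ and all
$i\ne0,m$. Then the differential of $\Wb_f^\bullet(\Fc)$ is
\[
\sum_j\ep_jf_j+\sum_{|I|=|J|=m+1}\ep_J\,
\bigl(\det(\nabla_if_j)_{j\in J,\,i\in I}*t_I\bigr).
\]
\end{corollary}

\begin{proof}
For degree reasons, a tree with $|J|>1$ contributes only if one block $B$
has size $m+1$ and all others are singletons. Then $B$ contains one
letter $(j,k_j)$ for each $j\in J$, and the singleton $\{(j,k)\}$ precedes
$B$ exactly when $k<k_j$. Summing \eqref{atB} over the monomials and the
$k_j$ gives the determinants.
\end{proof}

This applies to every arithmetically Cohen-Macaulay sheaf of positive
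dimension on $\P(W)$. For $\Fc=\Oc$, the only nonzero $t_I$ with $|I|>1$
is the isomorphism $H^{n-1}(\Oc(-n))\to H^0(\Oc)$, and we obtain the
Bezoutian used in \cite{DD}. On a product of projective spaces, the Tate
resolution of $\Oc$ is the tensor product of those of the factors, by the
K\"unneth formula. So for multihomogeneous systems and line bundles
$\Fc$, every operator in \eqref{mu} is known.

\subsection{The Number of Terms}
Let $\Omega$ be the free associative $K$-algebra on symbols $T_I$,
$I\ne\emptyset$, of degree $1-|I|$. Put $T=\sum e_IT_I$, and let
$\partial$ be the derivation of $\Omega$ defined by $\partial T=-T^2$. A
Tate datum is the same as a differential graded $\Omega$-module. The
algebra $\Omega$ is the cobar construction of $\bw W$. Since $E$ is
Koszul \cite{Pr}, its cohomology is $S$, concentrated in degree $0$, with
$T_i\mapsto x_i$.

Take $A=K$. A \emph{\bfseries universal formula} for $f$ is an element
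$\nu=\sum_{J\ne\emptyset}\ep_J\nu_J$ of degree $1$ in
$\Lambda\otimes\Omega$ such that $\nu_j$ maps to $f_j\in S$ and
$(t_\emptyset+\nu(t))^2=0$ for every Tate datum $t$. Taking $H=\Omega$,
we see that the last condition means $\partial\nu+\nu^2=0$. By
Proposition~\ref{chain}, the sum $\sum_\gamma\mu_\gamma$ is a universal
formula, which in this subsection we call $\mu$.

\begin{theorem}\label{short}
Let $\nu$ be any universal formula for $f$.
\begin{enumerate}
\item $\nu_J\equiv\mu_J$ modulo the ideal of $\Omega$ generated by graded
commutators.
\item Suppose the $f_j$ are squarefree monomials of degrees $m_j\ge1$ in
disjoint sets of variables. Then $\mu_{1\dots\ell}$ has exactly
\[
m_1\cdots m_\ell\,(m_1+\dots+m_\ell-\ell+1)^{\ell-2}
\]
terms, and $\nu_{1\dots\ell}$ has at least this many.
\end{enumerate}
\end{theorem}

\begin{proof}
The operator $D\xi=\partial\xi+\nu\xi-(-1)^{\deg\xi}\xi\mu$ on
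$\Lambda\otimes\Omega$ has square zero. We construct $\xi$ of degree $0$
with $\xi_\emptyset=1$ and $D\xi=0$. Start with $\xi=1$, and suppose that
$D\xi\in\Lambda^{\ge k}\otimes\Omega$ for some $k\ge1$. Since $D^2\xi=0$,
the component of $D\xi$ in $\Lambda^k\otimes\Omega^{1-k}$ is a
$\partial$-cycle. It is a boundary: for $k=1$ because $\nu_j$ and $\mu_j$
have the same image in $S$, and for $k>1$ because $H^{1-k}(\Omega)=0$.
So we can remove it by changing $\xi$ by an element of
$\Lambda^k\otimes\Omega^{-k}$. After $\ell$ steps, $D\xi=0$.

Each $\partial T_I$ is a signed sum of graded commutators. Modulo the
commutator ideal, $D\xi=0$ therefore reads $(\nu-\mu)\xi=0$. Since $\xi$
is invertible, (1) follows.

In (2), each tree gives a product of distinct symbols $T_I$, and
different trees give different sets of symbols. These products remain
linearly independent modulo the commutator ideal. By (1),
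$\nu_{1\dots\ell}$ contains a rearrangement of each of them. It remains to
count the trees. Each has $b=\sum m_j-\ell+1$ blocks. By the Pr\"ufer
code, the complete bipartite graph on $\ell+b$ labeled vertices has
$b^{\ell-1}(b-1)!/\prod(m_j-1)!$ spanning trees in which each vertex $j$
has degree $m_j$. Multiply by $\prod m_j!$ to assign letters to edges,
and divide by $b!$ to forget the labels of the blocks.
\end{proof}

\subsection{The Excluded Bundles}
Theorem~\ref{main} assumes that $\Ec$ is a sum of line bundles, and its
formula is not linear in the $t_I$. On projective space both features
are forced.

\begin{theorem}\label{limits}
Let $\Ec$ be a vector bundle of rank $\ell$ on $\P(W)$, $n\ge2$,
generated by $U$. Let $F^\bullet$ be the Weyman complex of a variable
coherent sheaf $\Fc$.
\begin{enumerate}
\item The ranks of the $F^p$ depend only on the terms of
$T^\bullet(\Fc)$ if and only if $\Ec$ is a direct sum of line bundles.
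\item There is an additive functor $\Wb$ with
$F^\bullet\cong\Wb(T^\bullet(\Fc))$ for all $\Fc$ if and only if
$\Ec\simeq\Oc(1)^\ell$.
\end{enumerate}
\end{theorem}

\begin{proof}
Sufficiency follows from \eqref{terms} and Corollary~\ref{linear}.

For (1), suppose that $\Ec$ is not a sum of line bundles. Let $Y_1$ be
the line $x_3=\dots=x_n=0$, and let $\Lc$ be the sum of line bundles on
$\P(W)$ with $\Lc|_{Y_1}\simeq\Ec|_{Y_1}$. Let $Y$ be the curve
$x_3^m=\dots=x_n^m=0$. For $m\gg0$ we have
$H^k(\Lc^*\otimes\Ec(-km))=0$ for $1\le k\le n-2$. By the Koszul
resolution of $\Oc_Y$, every map $\Lc|_Y\to\Ec|_Y$ then extends to
$\P(W)$. If $\Ec|_Y$ were a sum of sheaves $\Oc_Y(b)$, it would be
isomorphic to $\Lc|_Y$. The extended map $\Lc\to\Ec$ would have as
determinant a nonzero section of $\Oc$, and so would be an isomorphism.
Hence $\Ec|_Y$ is not such a sum.

Since $Y$ is a Cohen-Macaulay curve, $\bigoplus_jH^0(\Ec|_Y(j))$ is
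finitely generated. A set of generators gives an exact sequence
\[
0\longrightarrow\Nc\longrightarrow\Qc\longrightarrow\Ec|_Y
\longrightarrow0,\qquad \Qc=\bigoplus_i\Oc_Y(b_i),
\]
which is exact on global sections after every twist. As $\dim Y=1$, the
sheaves $\Qc$ and $\Nc\oplus\Ec|_Y$ have the same cohomology in every
twist. So their Tate resolutions have the same terms. By the
Krull-Schmidt theorem the sequence does not split. Hence the restriction
map $\Ec\to\Ec|_Y$ has nonzero image in $H^1(\Ec^*\otimes\Nc)$. It follows
that
\[
\dim H^*(\bw^k\Ec^*\otimes\Qc)\le
\dim H^*(\bw^k\Ec^*\otimes(\Nc\oplus\Ec|_Y))
\]
for all $k$, with strict inequality for $k=1$. By \eqref{terms}, the two
Weyman complexes have different total ranks.

For (2), part (1) gives $\Ec=\bigoplus\Oc(d_j)$ with $d_j\ge0$. Taking
for $\Fc$ the structure sheaf of a rational point shows that $\Wb(\ed)$
and $\Wb(\ed(1))$ have ranks $1$ and $\ell$. Now $T^0(\Oc_{Y_1})=\ed$ and
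$T^0(\Oc_{Y_1}(-1))=\ed(1)$. Computing $F^0$ for these two sheaves gives
\[
1+\sum_j\max(d_j-1,0)=1,\qquad \sum_jd_j=\ell.
\]
Thus every $d_j$ equals $1$.
\end{proof}

For other bundles we can either enlarge the Tate resolution or give up
minimality. The last two subsections take these two routes.

\subsection{Weyman Complexes of Vector Bundles}
Assume that $\mathrm{char}\,K=0$. Let $\Gamma$ be a reductive group and
$q:\widehat X\to X$ a principal $\Gamma$-bundle. Suppose that $W$ is a
representation of $\Gamma$ with an equivariant map
$W\to H^0(\widehat X,\Oc)$. The action of $\Gamma$ now replaces the
weights. Let $M$ be the \v Cech complex of $q^*\Fc$ for the preimage of
an affine cover of $X$. The maps \eqref{contraction} can be chosen
equivariant. So the proof of Lemma~\ref{tate} gives an invariant minimal
Tate datum $t$ on $H=H^*(\widehat X,q^*\Fc)$, with an invariant homotopy
equivalence to $\check t$. For a split torus this is the Tate resolution
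of Section~1.

Let $V$ be a representation with basis $\ep_1,\dots,\ep_\ell$, and let
$\Ec=(V\otimes q_*\Oc)^\Gamma$ be the associated bundle. Let
$U\subseteq(V\otimes S)^\Gamma$ be a finite-dimensional subspace
generating $\Ec$, with generic element $\sum\ep_j\otimes f_j$ over
$A=\Sym(U^*)$. Every pair $(\Ec,U)$ arises in this way, for instance from
the frame bundle of $\Ec$. Define $\bar\mu$ by \eqref{mu}, but with each
$\mu_\gamma$ averaged over all total orders of the letters of $\gamma$.

\begin{theorem}\label{bundles}
The Weyman complex \eqref{terms} is $(A\otimes\bw V^*\otimes H)^\Gamma$
with the differential $\bar\mu$.
\end{theorem}

\begin{proof}
In the proof of Proposition~\ref{chain}, the terms with a given set $J$
and given monomials cancel among themselves, for any total order on
their letters. A uniformly random order restricts to independent
uniformly random orders on the disjoint sets of letters of $\gamma'$ and
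$\gamma''$. Averaging \eqref{square} therefore gives $\bar\mu^2=0$. The
proof of Proposition~\ref{hom} then gives a quasi-isomorphism $\bar\psi$
to $A\otimes\bw V^*\otimes M$ with the differential
$\check d+\sum\ep_jf_j$.

The averaged sum over trees on $J=\{1,\dots,k\}$ makes sense when the
monomials are replaced by $k$ words in arbitrary vectors of $W$. Its
coefficient of $\ep_1\cdots\ep_k$ is multilinear in these vectors. Since
no order on the letters is preferred, it is symmetric within each word
and alternating in the words. Thus it defines a map
$\beta_k:\bw^kS\to\End(H)$, which is equivariant because $t$ is
invariant, and
\[
\bar\mu=t_\emptyset+\sum_{k\ge1}\frac1{k!}\sum_{j_1,\dots,j_k}
\ep_{j_1}\cdots\ep_{j_k}\,\beta_k(f_{j_1},\dots,f_{j_k}).
\]
Hence $\bar\mu$ is invariant. The same argument for $t^+$, with $\Gamma$
fixing $x_0$ and $\ep_0$, shows that $\bar\psi$ is invariant. Taking
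invariants is exact, and $(\bw^kV^*\otimes M)^\Gamma$ is the \v Cech
complex of $\bw^k\Ec^*\otimes\Fc$. We conclude as in the proof of
Theorem~\ref{main}.
\end{proof}

We do not have a version of this theorem in positive characteristic.

\subsection{Fourier-Mukai Transforms}
Return to the setting of Section~1, over any field. Let $P$ be a finitely
generated projective $A$-module, graded by degree and weight, and let
$d_P$ be an $A\otimes S$-linear differential of weight $0$ on
$P\otimes S$. This defines a complex $\Pc=\bigoplus_gP_g\otimes\Oc_X(-g)$
on $\Spec(A)\times X$ and a transform
\[
\Phi_\Pc(\Fc)=\Rb\pi_{1*}(\Pc\otimes\pi_2^*\Fc).
\]
If $X=\P(W)$ and $A$ is a polynomial ring, the syzygy theorem shows that
every bounded complex of coherent sheaves is quasi-isomorphic to such a
$\Pc$. This includes $\Oc_Z$ for every $\Ec$.

Let $\iota:K\to S\otimes\ed$ and $\rho:S\otimes\ed\to K$ be the unit and
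the augmentation. If $x_i$ is the first variable dividing $x^\alpha$ and
$i$ is smaller than every element of $I$, put
\[
h(x^\alpha\otimes w_I)=(x^\alpha/x_i)\otimes w_i\wedge w_I.
\]
Let $h$ vanish on all other monomials. We regard $h$, $d_P$ and $t$ as
operators on $P\otimes S\otimes\ed\otimes H$. The next result is a direct
application of the perturbation lemma. For $\Fc=\Oc_X$ on a toric
variety, the algorithm of \cite{GZ} produces a complex with the same
terms.

\begin{theorem}\label{FM}
If $(H,t)$ is the Tate resolution of $\Fc$, then $\Phi_\Pc(\Fc)$ is
represented by $\bigoplus_gP_g\otimes H^*(X,\Fc(-g))$ with differential
the finite sum
\[
\sum_{s\ge0}\rho\,\delta\,(h\delta)^s\,\iota,\qquad \delta=d_P+t.
\]
\end{theorem}

\begin{proof}
Let $\kappa=\sum x_i\otimes e_i$ be the Koszul differential on
$S\otimes\ed$. For any Tate datum $(H,t)$, the operators $d_P$, $t$ and
$\kappa$ anticommute. So
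\[
N(H)=(P\otimes S\otimes\ed\otimes H,\ d_P+t-\kappa)
\]
is a complex, and homotopy equivalent data give homotopy equivalent
complexes. For each term $M^i$ of the \v Cech complex, the elements
$1\otimes x_k-x_k\otimes1$ form a regular sequence on $S\otimes M^i$ with
quotient $M^i$. Hence $N(M)$ is quasi-isomorphic to
$(P\otimes S)\otimes_SM$, whose weight $0$ part is the \v Cech complex of
$\Pc\otimes\pi_2^*\Fc$.

In each nonzero multidegree of $S\otimes\ed$, the map $h$ is exterior
multiplication by the first variable that occurs. Thus
\eqref{contraction} holds with $b=-\kappa$. Now grade $S\otimes\ed$ by
the total number of factors $x_i$ and $w_i$. The map $h$ preserves this
number, and $t$ lowers it because $t$ is minimal. The map $d_P$ raises it
by a bounded amount, and occurs a bounded number of times in any nonzero
product, since $P$ is bounded. So $h\delta$ is locally nilpotent. Apply
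the perturbation lemma to $N(H)$ and take the part of weight $0$.
\end{proof}

\end{document}
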